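# Poset resolutions of all monomial ideals, and the sharp range of characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark proved that Mayer–Vietoris maps on the homology of the lcm-lattice give the minimal free resolution exactly for lattice-linear ideals. We add closed-form correction terms that make these maps resolve every monomial ideal. The corrections vanish exactly in Clark's case, which we characterize topologically. In $n$ variables the formula needs no choices and no field extension in characteristic $0$ or $p>n$. This range is optimal up to three exceptions: a differential compatible with permutations of the variables exists for all monomial ideals if and only if $p=0$, $p>n$, or $n=p\in\{2,3,5\}$.

## 1. Previous results

Let $k$ be a field of characteristic $p\ge0$, let $R=k[x_1,\dots,x_n]$ with graded maximal ideal $\mathfrak m$, and let $N$ be a nonzero proper monomial ideal. Let $L\subset\mathbb N^n$ be its lcm-lattice and $G\le S_n$ the group of permutations preserving $N$. The *Betti poset* is the set of degrees in which $\operatorname{Tor}(R/N,k)$ is nonzero. It lies in $L$ [GPW].

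Call $P$ *admissible* if it contains the Betti poset and is contained in $L$. Call $N$ *$P$-linear* if its minimal resolution has homogeneous bases in which every nonzero matrix entry corresponds to a cover relation of $P$.

Clark [Cl] proved that Tchernev's poset construction on $L$ is the minimal resolution if and only if $N$ is $L$-linear, that is, *lattice-linear*. Wood [Wo] proved the same for the Betti poset, extending [CM]. Even stable ideals can fail Wood's condition. For general ideals, Clark and Tchernev [CT] put a poset structure on an already known resolution. Chen [Ch] gives a recursive construction with choices, and a Mayer–Vietoris formula that approximates the differential.

The strongest general constructions build on [Ea, Yu].

* **Eagon, Miller and Ordog** [EMO] give a canonical closed formula when $p$ divides neither certain spanning-tree counts nor the orders of torsion in the upper Koszul complexes. In other characteristics their formula requires choices. Their hypothesis excludes every prime $p\le e^{cn^2}$ for some ideal in $n$ variables, where $c>0$ is absolute. Indeed, $p$-torsion occurs in complexes with $O(\sqrt{\log p})$ vertices [Ne].
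* **Tchernev** [Tc] gives a canonical resolution by averaging over all matroidal splittings. When $p$ divides their number, he passes to a transcendental extension of $k$. The exceptional primes and the extension depend on the ideal. He also finds, for each prime $p$, an ideal with no symmetry-preserving minimal resolution over any algebraic extension of $\mathbb F_p$.

## 2. The formula and the new results

Let $P$ be a finite poset with least element $0$. For $\alpha\ne0$, let $\Delta_\alpha$ be the order complex of the open interval $(0,\alpha)$. Put $C^\alpha_i=\widetilde C_{i-2}(\Delta_\alpha;k)$, with basis the chains $(\beta_1>\dots>\beta_{i-1})$ and the usual boundary $\partial$. Let $C^0=k$ in degree $0$. Then
$$V=\bigoplus_{\alpha\in P}V^\alpha,\qquad V^\alpha=H(C^\alpha),$$
is the graded vector space underlying the poset construction.

For $0<\beta<\alpha$, define $\tau_\beta:C^\alpha_i\to C^\beta_{i-1}$ by deleting the first element of a chain that starts with $\beta$, and killing all other chains. Let $\tau_0$ send the empty chain to $1$ and kill the others. As we check in §4, the Mayer–Vietoris map of [Cl] is
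$$\varphi[z]=\sum_{\beta\lessdot\alpha}[\tau_\beta z]\qquad([z]\in V^\alpha).\tag{1}$$

A total order $w$ on the set $(0,\alpha)$ orders its chains lexicographically. Let $M$ be the matrix of $\partial:C^\alpha_{i+1}\to C^\alpha_i$. Let $S_w$ be the set of rows not spanned by earlier rows, and $T_w$ the set of columns not spanned by earlier columns. The submatrix $M[S_w,T_w]$ is invertible. Its inverse, padded with zeros, is a map $g_w:C^\alpha_i\to C^\alpha_{i+1}$ with $\partial g_w\partial=\partial$. The entries of $g_w$ are ratios of minors of $M$.

A *weighting* assigns to each $\alpha\neq0$ a finite family of such orders, with weights $\mu(w)\in k$ of sum $1$. On each $C^\alpha$ put
$$g=\sum_w\mu(w)g_w,\qquad \pi=1-g\partial,\qquad \rho=1-\partial g,\qquad h=g\pi,$$
with $g=0$ on $C^0$. For $[z]\in V^\alpha$ define
$$\boxed{\,D[z]=\sum_{\ell\ge1}\ \sum_{\alpha>\alpha_1>\dots>\alpha_\ell}\big[\pi\,\tau_{\alpha_\ell}\,h\,\tau_{\alpha_{\ell-1}}\cdots h\,\tau_{\alpha_1}\,\rho z\big].\,}\tag{2}$$
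When $P\subset\mathbb N^n$, the *homogenization* of such a map acts on $R\otimes V$. It places $V^\alpha$ in degree $\alpha$ and multiplies the component from $\alpha$ to $\beta$ by $x^{\alpha-\beta}$.

**Theorem A.** *Let $N$ be any monomial ideal and $P$ admissible. For every weighting, the homogenization of $(V,D)$ is the minimal free resolution of $R/N$, and the components of $D$ along cover relations are those of $\varphi$. For $P=L$ or the Betti poset, there are explicit weightings with the following properties.*

1. *If $p=0$ or $p>n$, then $D$ is defined over the prime field. Its restriction to $V^\alpha$ depends only on the abstract interval $[0,\alpha]$ of $L$, and commutes with isomorphisms of such intervals.*
2. *If $p\nmid|\operatorname{Aut}L|$, then $D$ is defined over the prime field and commutes with isomorphisms of lcm-lattices.*
3. *For every $p$, after extending scalars to $k(s_1,\dots,s_n)$, the construction commutes with $S_n$ permuting the $x_i$ and $s_i$ simultaneously.*

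Thus the exceptional primes are at most $n$, whereas those of [EMO] reach $e^{cn^2}$. At the exceptional primes, one extension of transcendence degree $n$ serves all ideals.

**Theorem B.** *Let $P$ be admissible, fix any weighting, and let $1\le q\le\infty$. The following are equivalent.*

(a) *In suitable homogeneous bases, the first $q$ maps of the minimal resolution involve only cover relations of $P$.*

(b) *For all $\alpha\ne0$ and $i\le q$, the group $\widetilde H_{i-2}(\Delta_\alpha;k)$ is spanned by cycles supported on maximal chains of $(0,\alpha)$.*

(c) *$D=\varphi$ in homological degrees at most $q$.*

For $q=\infty$, Theorems A and B contain the theorems of Clark and Wood. Condition (b) tests their hypotheses without reference to any resolution.

To state sharpness, take $P=L$. A *natural differential* for $N$ is a $G$-equivariant map on $V$, with components $V^\alpha_i\to V^\beta_{i-1}$ for $\beta<\alpha$, whose homogenization resolves $R/N$. Any choice-free extension of Clark's formula over $k$ must provide one.

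A weaker requirement is a *symmetric resolution*. This is a $k$-linear action of $G$ on the minimal resolution $F$ by chain maps that extends the action on $F_0=R$, permutes multidegrees accordingly, and satisfies $\gamma(rv)=\gamma(r)\gamma(v)$.

**Theorem C.** *Fix $n$ and $k$.*

1. *Every monomial ideal of $R$ has a natural differential if and only if $p=0$, $p>n$, or $n=p\in\{2,3,5\}$.*
2. *Every monomial ideal of $R$ has a symmetric resolution if and only if one of those conditions holds, or $p=2$ and $n\in\{3,4\}$.*

So the loss of symmetry discovered by Tchernev first occurs in $5$, $4$ and $6$ variables for $p=2,3,5$ respectively, and in $p$ variables for $p\ge7$. In the five exceptional cases with $0<p\le n$ we prove existence, but give no closed formula.

**Credit for methods.** The shape of (2) comes from the homological perturbation lemma (see [Cr]). The maps $g_w$ are instances of the hedge splittings of [EMO]. Averaging splittings, including with generic weights, is Tchernev's idea [Tc]. Abstract existence of a symmetric resolution for $p\nmid|G|$ is a standard consequence of Maschke's theorem. The new points are the weightings and their range of validity, the exact agreement with the poset construction, criterion (b), and the classification in Theorem C.

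## 3. Frames

Adapting terminology from [PV], a *frame on $P$* is a finite-dimensional complex $(U,\partial_U)$ with a decomposition $U=\bigoplus_{\alpha\in P,\,i\ge0}U^\alpha_i$ such that:

* $U^0=U_0=k$;
* $\partial_U U^\alpha\subset\bigoplus_{\beta<\alpha}U^\beta$;
* $U(\le\alpha)=\bigoplus_{\beta\le\alpha}U^\beta$ is exact for every $\alpha\ne0$.

For a nonempty order ideal $Q$, write $U(Q)=\bigoplus_{\beta\in Q}U^\beta$.

Let $(B,d)$ be the augmented chain complex of the order complex of $P\smallsetminus\{0\}$, graded by number of vertices. Write $\alpha*c$ for the result of prefixing $\alpha$ to a chain $c$. Identify $\bigoplus C^\alpha$ with $B$ by $c\mapsto\alpha*c$, with $1\in C^0$ corresponding to the empty chain. Since $d(\alpha*c)=c-\alpha*\partial c$, putting $\delta=\sum_\beta\tau_\beta$ gives
$$d=\delta-\partial,\qquad \delta^2=\partial\delta+\delta\partial.\tag{3}$$
For $\alpha\ne0$, the complex $B(\le\alpha)$ is exact because it comes from a cone.

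The following map is in the spirit of the conic complexes of [CT].

**Lemma 1.** *For a frame $U$, define $f:U\to B$ by $f(1)=\varnothing$ and $f(u)=\alpha*f(\partial_Uu)$ for $u\in U^\alpha$, $\alpha\neq0$. Then $f:U(Q)\to B(Q)$ is a quasi-isomorphism for every nonempty order ideal $Q$. Moreover, $u\mapsto[f(u)]$ is an isomorphism $U^\alpha\to V^\alpha$.*

*Proof.* By induction on degree,
$$df(u)=f(\partial_Uu)-\alpha*f(\partial_U^2u)=f(\partial_Uu).$$
Now induct on $|Q|$. The case $Q=\{0\}$ is clear. If $Q$ has a greatest element $\alpha\ne0$, both complexes are exact. Otherwise $Q$ is a union of two smaller nonempty order ideals, and Mayer–Vietoris and the five lemma apply.

Comparing the ideals $\le\alpha$ and $<\alpha$ shows that $(U^\alpha,0)\to(C^\alpha,-\partial)$ is a quasi-isomorphism. ∎

**Lemma 2.** *Let $P$ be admissible. A minimal resolution of $R/N$ with homogeneous bases is the homogenization of a frame on $P$. Conversely, every frame on $P$ homogenizes to a minimal resolution of $R/N$.*

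*Proof.* The degree-$b$ strand of the homogenization of $U$ is $U(\le b)$. Since $x^\alpha\in N$ for $0\ne\alpha\in P$, setting all variables equal to $1$ in a minimal resolution gives a frame $U'$.

For any frame $U$ and any $b\in\mathbb N^n$, Lemma 1 gives
$$H(U(\le b))\cong H(B(\le b))\cong H(U'(\le b))=(R/N)_b.$$
So the homogenization of $U$ resolves a multigraded quotient of $R$ with the Hilbert function of $R/N$. That quotient is $R/N$. The resolution is minimal because $\partial_U$ strictly lowers $\alpha$. ∎

In particular, $V^\alpha_i\cong\operatorname{Tor}_i(R/N,k)_\alpha$.

## 4. Proof of Theorem A

### Exactness

By Lemma 2, it suffices to show that $(V,D)$ is a frame. We prove this for every finite poset with least element.

Since the weights sum to $1$, we have $\partial g\partial=\partial$. Hence $\pi$ projects onto the cycles, and $\rho$ kills boundaries. We may therefore define $\iota:V\to B$ and $\kappa:B\to V$ by $\iota[z]=\rho z$ and $\kappa c=[\pi c]$. The cycle $\rho z$ is homologous to $z$. Using $h\partial=g\partial$, we obtain
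$$\partial\iota=0,\qquad\kappa\partial=0,\qquad \iota\kappa=\rho\pi=1-\partial h-h\partial.\tag{4}$$

The map $h$ preserves $\alpha$ and $\delta$ lowers it, so $h\delta$ is nilpotent. Put
$$A=\delta(1-h\delta)^{-1}=(1-\delta h)^{-1}\delta.$$
Expanding the geometric series shows that $D=\kappa A\iota$. We claim that
$$A\iota\kappa A=\partial A+A\partial.\tag{5}$$
Multiply on the left by $1-\delta h$ and on the right by $1-h\delta$. By (4), the two sides become
$$\delta^2-\delta\partial h\delta-\delta h\partial\delta
\quad\text{and}\quad
\partial\delta+\delta\partial-\delta\partial h\delta-\delta h\partial\delta.$$
These agree by (3), which proves (5). It follows that $D^2=\kappa(\partial A+A\partial)\iota=0$.

Let $j=(1-h\delta)^{-1}\iota=\iota+hA\iota$. Then $\delta j=A\iota$, and (4) and (5) give
$$dj=(1-\partial h)A\iota=(\iota\kappa+h\partial)A\iota=\iota D+hA\iota D=jD.$$
Filter $V(\le\alpha)$ and $B(\le\alpha)$ along a linear extension of $[0,\alpha]$. On successive quotients, $j$ induces the quasi-isomorphisms $\iota:V^\beta\to C^\beta$. So $V(\le\alpha)$ is quasi-isomorphic to $B(\le\alpha)$, which is exact for $\alpha\ne0$. Thus $(V,D)$ is a frame.

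### Cover components

Let $\beta\lessdot\alpha$. The map $\delta^2$ has no component from $\alpha$ to $\beta$, so (3) gives $\partial\tau_\beta=-\tau_\beta\partial$ on $C^\alpha$. Only $\ell=1$ contributes to the $\beta$-component of (2). This component is $[\pi\tau_\beta\rho z]=[\tau_\beta z]$.

For $\beta\ne0$, Clark's map takes the part $z'$ of $z$ supported on $(0,\beta]$ and returns the class of its boundary in $\Delta_\beta$. We have $z'=\beta*\tau_\beta z+c$ with $c$ a chain in $\Delta_\beta$. Its boundary is $\tau_\beta z+\partial c$, whose class is $[\tau_\beta z]$. For $\beta=0$, both maps send the empty chain to $1$. This proves (1) and the assertion about covers.

### The three weightings

The orders below are defined on $L$ or its intervals, and then restricted to $P$. The Betti poset is determined by the homology of lower intervals of $L$, so the isomorphisms in question preserve it.

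**(1)** List the meet-irreducible elements of the lattice $[0,\alpha]\subset L$ in nondecreasing order of rank, in every possible way. Here rank means the length of a longest chain from $0$. A listing $(m_1,\dots,m_t)$ assigns to $\beta$ the $0/1$ vector recording which $m_j$ lie above or equal $\beta$. These vectors are distinct, since each element is a meet of meet-irreducibles. Comparing them lexicographically gives a total order. Give all listings equal weight.

We must check that the number of listings is invertible in $k$. It equals $\prod_r n_r!$, where $n_r$ counts the meet-irreducibles of rank $r$. Let $b_{j,c}$ be the join of all elements of $[0,\alpha]$ with $j$th coordinate at most $c$. Joins are coordinatewise maxima, so $b_{j,c}$ also has $j$th coordinate at most $c$. Hence every $\beta\in[0,\alpha]$ equals $\bigwedge_j b_{j,\beta_j}$.

Every meet-irreducible is therefore some $b_{j,c}$. These elements lie on $n$ chains, one for each $j$, so $n_r\le n$. The number of listings is thus invertible when $p=0$ or $p>n$. The weighting uses only the abstract interval, and every operator in (2) comes from an interval inside $[0,\alpha]$.

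**(2)** A listing of the atoms encodes each element of $L$ by the $0/1$ vector of atoms below it, and so orders $L$ lexicographically. Keep the listings for which the sorted list of all these vectors is lexicographically least. Two listings give the same set of vectors exactly when they differ by an automorphism of $L$. So exactly $|\operatorname{Aut}L|$ listings are kept. Give them equal weight. Lattice isomorphisms preserve this family.

**(3)** For $\sigma\in S_n$, take the lexicographic monomial order with $x_{\sigma(1)}>\dots>x_{\sigma(n)}$. Give it weight
$$\frac{s^\sigma}{\sum_{\sigma'\in S_n}s^{\sigma'}},\qquad\text{where } s^\sigma=\prod_{j=1}^n s_{\sigma(j)}^{\,j}.$$
The denominator is a sum of distinct monomials, so it is nonzero in every characteristic. A permutation $\gamma$ carries the order and weight indexed by $\sigma$ to those indexed by $\gamma\sigma$. ∎

**Example.** Let $N=(x_1^2x_2^2,\ x_1y,\ x_2y)$, with corresponding atoms $a_0,a_1,a_2$ and basis $e_0,e_1,e_2$ of $V_1$. At the top of $L$ we have $\varphi[a_0-a_1]=e_0$, so $\varphi^2\ne0$. With weighting (1), symmetry and $D^2=0$ force $D[a_0-a_1]=e_0-\frac12(e_1+e_2)$.

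## 5. Proof of Theorem B

Let $W^\alpha\subset C^\alpha$ be the space of cycles supported on maximal chains of $(0,\alpha)$. Put $W^0=k$ and $W=\bigoplus W^\alpha$. A maximal chain indexes a zero row of the boundary matrix. Hence $W^\alpha\to V^\alpha$ is injective, and no maximal chain lies in any $S_w$. For $z\in W$ it follows that
$$gz=0,\qquad hz=0,\qquad\iota[z]=z.\tag{6}$$

**(a)⇒(b).** Let $U$ be the frame given by the bases in (a), and let $f$ be the map of Lemma 1. By induction on $i\le q$, the element $f(u)$ for $u\in U^\alpha_i$ is a combination of saturated chains descending from $\alpha$ to an atom. By Lemma 1 these elements are cycles of $C^\alpha$ whose classes span $V^\alpha_i$.

**(b)⇒(c).** Let $z\in W^\alpha$. Then $\tau_\beta z=0$ unless $\beta\lessdot\alpha$. In that case $\tau_\beta z$ is supported on maximal chains, and it is a cycle because $\partial\tau_\beta=-\tau_\beta\partial$. Thus $\delta z\in W$. By (6), $h\delta z=0$ and $A\iota[z]=\delta z$. Therefore $D[z]=\kappa\delta z=\varphi[z]$.

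**(c)⇒(a).** This follows from Theorem A. ∎

The argument applies to frames on any finite poset with least element. It shows that the poset construction is an exact complex on every interval $[0,\alpha]$, $\alpha\ne0$, if and only if (b) holds with $q=\infty$. This answers the hereditary form of the exactness question raised in [Cl].

Clark gave an ideal that is lattice-linear exactly when $p\ne2$. The criterion determines all possible behaviours.

**Corollary.** *The set of characteristics in which a given monomial ideal is lattice-linear is either a finite set of primes or a cofinite set containing $0$. Every such set occurs.*

*Proof.* Lattice-linearity means that $\dim W^\alpha_i=\dim V^\alpha_i$ for all $\alpha$ and $i$. These dimensions are determined by ranks of integer matrices, which gives the first claim.

Every finite atomic lattice is an lcm-lattice [Ph]. Take the face lattice, with a top added, of a simplicial complex $X$ that is not a simplex. Its proper lower intervals are Boolean and satisfy (b). At the top, $\Delta_\alpha$ is the barycentric subdivision of $X$. A cycle supported on maximal chains has constant oriented coefficient on each subdivided facet. So (b) says that $\widetilde H(X;k)$ is spanned by cycles supported on facets of $X$.

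Let $X_m$ triangulate a disk attached to a circle by a map of degree $m\ge1$. It is connected and pure of dimension $2$. So (b) holds exactly when $H_1(X_m;k)=0$, that is, when $m\ne0$ in $k$.

Now glue a $3$-ball to $X_m$ by identifying an equator with that circle. The result is homotopy equivalent to $S^2$, and its two-dimensional facets are those of $X_m$. So (b) holds exactly when $H_2(X_m;k)\ne0$, that is, when $m=0$ in $k$. ∎

## 6. Theorem C: the obstructions

A *$G$-frame* is a frame on $L$ with a $G$-action by chain maps that is trivial on $U_0$ and satisfies $\gamma U^\alpha=U^{\gamma\alpha}$. For a $G$-frame, the map $f$ of Lemma 1 is equivariant. So a natural differential exists if and only if a $G$-frame exists. A $G$-frame homogenizes to a symmetric resolution.

Write $\operatorname{Tor}_{i,\alpha}=\operatorname{Tor}_i(R/N,k)_\alpha$ and $K^\alpha=\{\sigma\subset[n]:x^{\alpha-\sigma}\in N\}$. Then $K^\beta\subset K^\alpha$ for $\beta\le\alpha$. Hochster's formula [MS, Theorem 1.34] states that
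$$\operatorname{Tor}_{i,\alpha}\cong\widetilde H_{i-2}(K^\alpha;k)\qquad(i\ge1).$$
We also use that projective and injective modules coincide over the group algebra of a finite group.

Suppose $F$ is a symmetric resolution, and $\gamma\in G$ has order $p$ and fixes $\alpha$. Put $\Lambda=k\langle\gamma\rangle$. Let $E=F_\alpha$ and $E'=(\mathfrak mF)_\alpha$ be the degree-$\alpha$ strands.

**Lemma 3.** *If $\gamma$ fixes no $\beta<\alpha$ with $\operatorname{Tor}_{i,\beta}\ne0$, then $E'_i$ is a free $\Lambda$-module, and hence a direct summand of $E_i$.*

*Proof.* Filter $F_i$ by the submodules generated in total degree at most $t$. The induced quotients of $E'_i$ are direct sums of spaces $\operatorname{Tor}_{i,\beta}$ that $\gamma$ permutes freely. They are free, so $E_i'$ is free. ∎

### The case $0<p<n$

Let $J$ be a squarefree monomial ideal in $x_1,\dots,x_t$ whose minimal generators are permuted freely by a permutation $\gamma\in S_t$ of order $p$. Put
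$$y=x_{t+1},\qquad m=(x_1\cdots x_t)^2,\qquad N=yJ+(m),\qquad x^\alpha=ym.$$

*Claim: in a symmetric resolution of $R/N$, the subspace $E'_2\subset E_2$ has no $\gamma$-stable complement.*

The complex $\Delta_\alpha$ is the disjoint union of the point $m$ and a cone, so $\dim E_2/E'_2=1$. The space $E_1$ has a basis consisting of $e_0$, for $m$, and $e_1,e_2,\dots$, for the generators of $yJ$. The element $\gamma$ fixes $e_0$ and permutes the others freely. The map $E_1\to E_0=k$ sums the coefficients.

No element of $L$ lies strictly between $m$ and $ym$, so boundaries of elements of $E'_2$ do not involve $e_0$. But $e_0-e_1$ is a boundary in $E$. Hence the boundary of any $v\in E_2\smallsetminus E'_2$ has a nonzero coefficient on $e_0$.

A stable complement would be spanned by such a $v$. This $v$ would be fixed, since $1$ is the only $p$th root of unity in $k$. The other coefficients of its boundary would then be constant on orbits of size $p$. The sum of all coefficients would be nonzero, a contradiction. This proves the claim.

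Take $J=(x_1,\dots,x_p)$ and let $\gamma$ be a $p$-cycle. A $G$-frame would supply the stable complement $U^\alpha_2$. So this ideal has no natural differential.

If $p$ is odd, the second Betti degrees below $\alpha$ are the $yx_ix_j$ with $i\ne j$, and $\gamma$ permutes them freely. Lemma 3 then rules out a symmetric resolution as well.

For $p=2$ and $n\ge5$, take $J=(x_1,x_3)(x_2,x_4)$ and $\gamma=(13)(24)$. The second Betti degrees below $\alpha$ are the four monomials $yx_1x_2x_3x_4/x_i$, which $\gamma$ permutes freely. Again there is no symmetric resolution.

### The case $n=p\ge7$

Index the variables by $\mathbb Z/p$. Let $X$ be the complex with facets
$$\{i,i+1,i+3\},\qquad\{i,i+2,i+3\}\qquad(i\in\mathbb Z/p).$$
This is a classical triangulation of the torus. It is the quotient of the triangular tiling on $\mathbb Z^2$, with edge directions $(1,0),(0,1),(1,1)$, by the kernel of $(a,b)\mapsto a+2b \bmod p$. The quotient is simplicial because $0,\pm1,\pm2,\pm3$ are distinct modulo $p$.

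Let $N$ be generated by the monomials $\prod_{j\notin\sigma}x_j$, for $\sigma$ a facet of $X$. Let $\gamma$ be the shift $i\mapsto i+1$, and let $\alpha=(1,\dots,1)$. Then $K^\alpha=X$.

Suppose a symmetric resolution exists. The quotient $E_i/E'_i$ has dimension $2$ for $i=3$, dimension $1$ for $i=4$, and is zero otherwise. The shift fixes no squarefree degree other than $0$ and $\alpha$. By Lemma 3, $E'_i$ is free for all $i\ge1$.

Let $Z=\ker(E_2\to E_1)$. Compare the exact sequences
$$0\to Z\to E_2\to E_1\to k\to0,\qquad 0\to k\to\Lambda\xrightarrow{\gamma-1}\Lambda\to k\to0.$$
Since $E_1$ and $E_2$ are free, Schanuel's lemma and the Krull–Schmidt theorem show that $Z$ has exactly one non-free indecomposable summand.

On the other hand, $E_3=E'_3\oplus M$ with $\dim M=2$. By minimality, the image $Y$ of $E_4$ lies in $E'_3$. Exactness gives
$$\dim Y=\sum_{i\ge4}(-1)^i\dim E_i\equiv1\pmod p,\qquad Z\cong(E'_3/Y)\oplus M.$$
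Both summands have dimension prime to $p$, so neither is free. This is a contradiction.

**Remark.** In each example without a symmetric resolution, $\gamma$ lies in the commutator subgroup of $G$. Indeed, $G$ contains $S_p$ with $p$ odd, the dihedral group of order $8$, or the dihedral group of order $2p$, respectively. Algebraic extensions of $\mathbb F_p$ have abelian automorphism groups. So the obstructions persist if $G$ is also allowed to act on such a coefficient field.

## 7. Theorem C: existence

Theorem A covers $p=0$ and $p>n$. Two cases remain.

### Natural differentials for $n=p\in\{2,3,5\}$

**Lemma 4.** *For $p\le5$, a simplicial complex on $\mathbb Z/p$ invariant under translation has reduced homology in at most one degree.*

*Proof.* For $p\le3$ the complex is a skeleton of a simplex. For $p=5$ there are two orbits of edges, each a $5$-cycle. There are two orbits of triangles, each forming a Möbius band that contains all ten edges. There is one orbit of tetrahedra. So the complex is a skeleton of a simplex, a connected graph, or a Möbius band. ∎

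We build a $G$-frame one orbit of $L$ at a time, in order of increasing total degree. At $\alpha$ it suffices to find a graded complement to the boundaries in the cycles of $U(<\alpha)$ that is stable under the stabilizer $G_\alpha$. We then take $U^\alpha$ to be this complement shifted up by one, with the inclusion as differential. This makes $U(\le\alpha)$ exact, and we transport the choice around the orbit.

If $p\nmid|G_\alpha|$, Maschke's theorem gives the complement. Otherwise $G_\alpha$ contains a $p$-cycle, so $\alpha$ is a constant vector and Lemma 4 applies to $K^\alpha$. By Lemma 1 and Hochster's formula,
$$H_i(U(<\alpha))\cong\widetilde H_{i-1}(\Delta_\alpha)\cong\widetilde H_{i-1}(K^\alpha).$$
If this homology vanishes, take the zero complement. Otherwise it lies in a single degree $i$, and $K^\alpha$ is not the full simplex. Thus $x^{\alpha-(1,\dots,1)}\notin N$, so no $\beta\in L$ with $0<\beta<\alpha$ is constant.

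The stabilizers of these $\beta$ therefore have order prime to $p$. For $j\ge1$, the module $U_j(<\alpha)$ is a sum of modules induced from such stabilizers, so it is projective and injective. The module of boundaries in degree $i$ has the finite resolution
$$\cdots\to U_{i+2}(<\alpha)\to U_{i+1}(<\alpha).$$
Its terms are injective, so it splits successively from the left. The module of boundaries is therefore injective and has a complement in the cycles. This completes the proof of part 1.

### Symmetric resolutions for $p=2$ and $n\le4$

Let $G$ act on $F_1$ by permuting the basis.

**It suffices to extend the action to $F_2$.** Given such an extension, each $\gamma$ lifts to $F_3$, and two lifts differ by a map into $\ker(F_3\to F_2)\cong F_4$. If $\operatorname{Tor}_{4,\beta}\ne0$ and $\beta\le\alpha$, then $K^\alpha$ contains the boundary of the tetrahedron, so $\operatorname{Tor}_{3,\alpha}=0$. Thus $F_4$ vanishes in all degrees of generators of $F_3$, and the lifts are unique. They therefore form an action on $F_3$, which restricts to $F_4$.

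**Construction of $F_2$.** Let $Z=\ker(F_1\to R)$. We build its minimal free cover one orbit of degrees at a time, in order of increasing total degree. Let $F'\to Z$ be the part already built, let $\alpha$ be the next degree with $\operatorname{Tor}_{2,\alpha}\ne0$, and put $H=G_\alpha$. Let $T$, $Y$ and $Q$ be the kernel, image and cokernel of $F'_\alpha\to Z_\alpha$. Then $Q\cong\operatorname{Tor}_{2,\alpha}$.

It suffices to lift the class of $Z_\alpha$ from $\operatorname{Ext}^1_{kH}(Q,Y)$ to $\operatorname{Ext}^1_{kH}(Q,F'_\alpha)$. A lift is an extension $\widetilde Q$ of $Q$ by $F'_\alpha$ with a compatible map to $Z_\alpha$. Given one, form the pushout of
$$F'\longleftarrow R\otimes\operatorname{Ind}_H^G F'_\alpha\longrightarrow R\otimes\operatorname{Ind}_H^G\widetilde Q.$$
It is an extension of $R\otimes\operatorname{Ind}_H^GQ$ by $F'$. So it is free, has the required new generators, and maps equivariantly to $Z$.

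The obstruction to lifting lies in $\operatorname{Ext}^2_{kH}(Q,T)$, so assume $T\ne0$. Then $\operatorname{Tor}_{3,\beta}\ne0$ for some $\beta\le\alpha$. Hence the graph of $K^\alpha$ contains a cycle, and it is disconnected because $Q\ne0$. After renumbering, $n=4$ and $K^\alpha$ consists of a filled or empty triangle on $\{1,2,3\}$ and the isolated vertex $4$. Thus $H\le S_3$ and $\dim Q=1$. Restriction of Ext to a Sylow $2$-subgroup is injective, so we need only check the obstruction on $\langle\gamma\rangle$ with $\gamma=(12)\in H$.

The complex $K^\alpha$ is the union of the simplices $\{j:a_j<\alpha_j\}$, over the minimal generators $x^a$ dividing $x^\alpha$. Exactly one generator $m_0$ gives the simplex $\{4\}$, since two such generators would be comparable. Every other generator has $a_4=\alpha_4$, and its lcm with $m_0$ is $x^\alpha$. So no syzygy of smaller degree involves the basis vector $e_0$ of $m_0$. For any other generator $x^a$, the element $e_0-e_a$ therefore spans $Q$. The extension class is represented by the cocycle $\gamma\mapsto e_a-\gamma e_a$.

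Since $3$ is a vertex of $K^\alpha$, some generator $x^a\ne m_0$ has $a\vee\gamma a<\alpha$. Choose one with $\beta=a\vee\gamma a$ minimal. Then $m_0\nmid x^\beta$. By minimality, every generator $x^{a'}$ dividing $x^\beta$ has $a'\vee\gamma a'=\beta$, so $a'_3=\beta_3$ and $a'_4=\beta_4$.

Hence $K^\beta$ has no vertices outside $\{1,2\}$, and $\operatorname{Tor}_3$ vanishes in all degrees at most $\beta$. It follows that $F'_\beta\to Z_\beta$ is an isomorphism of $\langle\gamma\rangle$-modules. Our cocycle takes values in $x^{\alpha-\beta}Z_\beta$, so it lifts to $x^{\alpha-\beta}F'_\beta\subset F'_\alpha$. The obstruction vanishes, which completes the proof of Theorem C. ∎
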